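\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calU}{\mathcal U}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title{Hamilton $\ell$-cycles below the codegree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k-\ell$ does not divide $k$, and let $T=(k-\ell)\lceil k/(k-\ell)\rceil$. Lu and Yuan completed the proof that, for large $n$ divisible by $k-\ell$, codegree $n/T$ forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-uniform hypergraph. We characterize the non-Hamiltonian hypergraphs of codegree at least $n/T-c$, for all $c$ up to a linear bound. We deduce a Nash-Williams-type strengthening of their theorem, and an algorithm that decides Hamiltonicity in time $2^{O(c)}n^{O(1)}$ for every $c$, which is optimal under the Exponential Time Hypothesis. The characterization and the algorithm extend to minimum $d$-degree for all $d>\ell>k/2$, while for $2\le d<\ell$ the problem is NP-hard already for bounded $c$. Finally, when $2k/3\le d<\ell$ and $k-\ell\ge40\sqrt{k-d}\,\ln k$, we find the $d$-degree threshold exactly for one residue class of $n$, and up to an explicit lower-order term for the others.
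\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Graphs below this threshold are also well understood. Nash-Williams~\cite{NW} showed that a $2$-connected graph is Hamiltonian if its minimum degree is at least $(n+2)/3$ and at least its independence number. Jansen, Kozma and Nederlof~\cite{JKN} showed that Hamiltonicity of graphs of minimum degree $n/2-c$ can be decided in time $2^{O(c)}n^{O(1)}$. We prove results of both kinds for hypergraphs.

A \emph{$k$-graph} $H$ has a vertex set and a family of $k$-subsets of it, called edges. We write $\deg_H(S)$ for the number of edges containing $S$, and $\delta_d(H)$ for its minimum over all $d$-sets; $\delta_{k-1}(H)$ is the \emph{minimum codegree}. A set is \emph{independent} if it contains no edge, and $\tau(H)$ is the least size of a set meeting every edge. An \emph{$\ell$-path} (\emph{$\ell$-cycle}) has linearly (cyclically) ordered vertices, covered by edges that are intervals of length $k$, with consecutive edges sharing exactly $\ell$ vertices. The \emph{ends} of a path are its first $\ell$ and its last $\ell$ vertices. We call $H$ \emph{Hamiltonian} if it has a spanning $\ell$-cycle. Throughout, $1\le \ell<k$, the number $k-\ell$ divides $n$ but not $k$, and
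\[
a=k-\ell,\qquad s=\lceil k/a\rceil,\qquad r=k-(s-1)a,\qquad T=as,\qquad N=n/a,\qquad m=k-d .
\]
Thus $1\le r<a$, and a Hamilton $\ell$-cycle has $N$ edges.

K\"uhn, Mycroft and Osthus~\cite{KMO} proved that the codegree threshold for Hamiltonicity is $n/T+o(n)$. The exact bound $n/T$ was obtained by Czygrinow and Molla~\cite{CM} for $k=3$, and for $\ell<k/2$ by Han and Zhao~\cite{HZ}, who conjectured it in general. Gan, Han and Xu~\cite{GHX} proved it for $\ell<3k/4$, and Lu and Yuan~\cite{LY} for $\ell\ge 3k/4$. For $d\le k-2$, exact thresholds were found in~\cite{HZv,BMSSS} when $d=k-2$ and $\ell<k/2$. Asymptotic ones were found by Lang and Sanhueza-Matamala~\cite{LS} when $d=k-2$, and in~\cite{GHSW,HSW} for further cases with $\ell<k/2$. All these results have $d\ge\ell$. Below the threshold, Garbe and Mycroft~\cite{GM} gave a characterization in the divisible case $(k,\ell)=(4,2)$, and Han and Keevash~\cite{HK} studied the corresponding algorithmic problem for perfect matchings.

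The \emph{star} with centre set $A$ consists of all $k$-sets meeting $A$. It is not Hamiltonian if $|A|<n/T$, since a vertex lies in at most $s$ edges of a cycle. Its minimum $d$-degree is $\sigma(|A|)$, where
\[
\sigma(h)=\binom{n-d}{m}-\binom{n-d-h}{m}.
\]
For $d=k-1$ we have $\sigma(h)=h$. We call $d$ \emph{admissible} if
\[
d=k-1,\qquad\text{or}\qquad k/2<\ell<d<k,\qquad\text{or}\qquad 2k/3\le d\le\ell\ \text{ and }\ a\ge 40\sqrt m\,\ln k .
\]

Given a set $A$, the \emph{surplus} of a path $P$ is $e(P)-s|V(P)\cap A|$.

\begin{definition}
A \emph{barrier of order $Q$} in $H$ is a partition $V(H)=A\cup U\cup I$ such that
\begin{enumerate}
\item $Q=N-s|A|\ge1$, $|U|\le k(Q-1)$, and $I$ is independent;
\item every family of vertex-disjoint $\ell$-paths with all ends in $I$ and at most $s^2|U|$ edges in total has total surplus less than $Q$.
\end{enumerate}
\end{definition}

Our main result says that barriers are the only obstruction in a linear window below the threshold.

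\begin{theorem}\label{thm:main}
Let $d\ge\ell$ be admissible. There is $\gamma>0$ such that the following holds for large $n$ and every integer $0\le c\le\gamma n$. An $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge\sigma(\lceil n/T\rceil-c)$ is non-Hamiltonian if and only if it has a barrier of order less than $2sc$.
\end{theorem}

Condition (ii) concerns only $O(c)$ edges at a time. For $c=0$ there is no barrier, so the case $d=k-1$, $c=0$ contains the theorem of Lu and Yuan. In the codegree case we also obtain an explicit condition.

\begin{theorem}\label{thm:cover}
There is $\gamma=\gamma(k,\ell)>0$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $\delta:=\delta_{k-1}(H)\ge(1/T-\gamma)n$ and
\[
\tau(H)>\delta+k(N-s\delta-1)
\]
is Hamiltonian. If some prime power $p<k$ satisfies $k-p<\ell\le p$, then the bound on $\tau(H)$ is best possible for every such $\delta<n/T$.
\end{theorem}

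Since $\tau(H)\ge\delta$, the condition on $\tau(H)$ is automatic when $\delta\ge n/T$. For $\ell>k/2$, sharpness only needs a prime power between $\ell$ and $k-1$.

For an arbitrary $k$-graph $H$, let $c(H)$ be the least integer $c\ge0$ with $\delta_d(H)\ge\sigma(\lceil n/T\rceil-c)$. The next theorem has no degree hypothesis.

\begin{theorem}\label{thm:alg}
Fix $k$, $\ell$ and $d$.
\begin{enumerate}
\item If $d\ge\ell$ is admissible, then Hamiltonicity of a $k$-graph $H$ can be decided deterministically in time $2^{O(c(H))}n^{O(1)}$.
\item Under the Exponential Time Hypothesis, it cannot be decided in time $2^{o(c(H))}n^{O(1)}$.
\item If $2\le d<\ell$, then for some constant $c_0$ it is NP-hard to decide even when $c(H)\le c_0$.
\end{enumerate}
\end{theorem}

Although (iii) leaves little hope of a similar characterization for $d<\ell$, the method still locates the threshold there. Let $f_d(n)$ be the largest minimum $d$-degree of a non-Hamiltonian $n$-vertex $k$-graph.

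\begin{theorem}\label{thm:low}
Let $2k/3\le d<\ell$ and $a\ge40\sqrt m\,\ln k$. For large $n$,
\[
f_d(n)-\sigma(\lceil n/T\rceil-1)=
\begin{cases}
0&\text{if } n\equiv a\pmod T,\\
\Theta(n^{m-r-1})&\text{if } n\equiv 0\pmod T,\\
O(n^{m-a-1})&\text{otherwise.}
\end{cases}
\]
In the last case the order of magnitude is attained if $d\le\ell-2$, and the term is bounded if $d=\ell-1$.
\end{theorem}

Some lower bound on $a$ is needed: Han and Zhao~\cite{HZf} showed that the threshold density tends to $1$ when $a=o(\sqrt m)$. We do not determine the constants in the error terms of Theorem~\ref{thm:low}, nor the best value of $\gamma$.

As in~\cite{HZ,GHX,LY}, we separate an extremal and a non-extremal case. The latter combines the framework of~\cite{LS} with a tail inequality. In the former, the use of bad sets and of short paths with well-behaved ends comes from~\cite{HZ,GHX,LY}. The new point is that a minimal bad set itself supplies such paths. When few paths exist, a small set therefore meets all the relevant edges, and a Hamilton cycle can be cut down to a short certificate.

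\section{Preliminaries}\label{sec:prelim}

Paths and cycles are $\ell$-paths and $\ell$-cycles. We write $\alpha\ll\beta$ if $\alpha$ is small enough in terms of $\beta$ and $k$, and $x_+=\max\{x,0\}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. Put $\theta=1-(1-1/T)^m$.

The positions of a cycle form blocks of length $a$. The first $r$ positions of a block are \emph{heavy} and lie in $s$ consecutive edges. The others are \emph{light} and lie in $s-1$. Two edges separated by at least $s-1$ edges are disjoint. This gives the following fact.

\begin{lemma}\label{lem:forest}
For $A\ne\varnothing$, the edges of a Hamilton cycle that avoid $A$ form vertex-disjoint paths with at least $N-s|A|$ edges in total.
\end{lemma}

Conversely, suppose we are given $j$ vertex-disjoint paths with $t$ edges in total, and an integer $h\ge2j$ with $(s-1)h\le N-t\le sh$. Place the paths on a cycle with $n$ positions, and cut the remaining edges into $h$ intervals of $s$ or $s-1$ edges, with at least two intervals between consecutive paths. For each interval choose a \emph{hub}, that is, a position lying in exactly the edges of that interval. We call this a \emph{layout}. Each remaining edge contains exactly one hub, and meets the given paths in a subset of a single end.

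The \emph{relative degree} of a set $S$ is $\deg_H(S)/\binom{n-|S|}{k-|S|}$. For a $d$-set $D$, let $A_D$ be the set of $v\notin D$ for which $D\cup\{v\}$ has relative degree greater than $1/2$.

\begin{definition}
$H$ is \emph{$\eta$-extremal} if some $d$-set $D$ satisfies $\bigl||A_D|-n/T\bigr|\le\eta n$ and $e(H-A_D)\le\eta n^k$.
\end{definition}

This can be tested in polynomial time. We prove the next result in Section~\ref{sec:nonext}. Its case $d=k-1$ is essentially due to Gan, Han and Xu~\cite{GHX}.

\begin{theorem}\label{thm:nonext}
Let $d$ be admissible and $1/n\ll\gamma\ll\eta$. If $\delta_d(H)\ge(\theta-\gamma)\binom{n-d}m$ and $H$ is not $\eta$-extremal, then $H$ is Hamiltonian.
\end{theorem}

Call two edges adjacent if they share at least $\ell$ vertices. Connectedness and components of a $k$-graph refer to this relation. A \emph{perfect fractional tiling} of $F$ gives non-negative weights $\omega(\phi)$ to homomorphisms $\phi$ from cycles to $F$, so that $\sum_\phi\omega(\phi)|\phi^{-1}(v)|=1$ for every vertex $v$.

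\begin{lemma}[{\cite[Theorem 2.4]{LS}}]\label{lem:LS}
Let $b\ge2k$ be fixed and $n$ large. Let $\mathcal P$ be a family of $b$-vertex $k$-graphs. Suppose that each $G\in\mathcal P$ is assigned a spanning component $F(G)$ with a perfect fractional tiling, and that $F(G'-x)\cup F(G'-y)$ is connected whenever $G'$ has $b+1$ vertices and $G'-x,G'-y\in\mathcal P$. If, for every $2k$-set of vertices of an $n$-vertex $k$-graph $H$, at least a $(1-b^{-2})$-proportion of the $b$-sets containing it induce members of $\mathcal P$, then $H$ is Hamiltonian.
\end{lemma}

The next argument is taken from~\cite{LY}.

\begin{lemma}\label{lem:centre}
Any family of more than $kn^{k-2}$ edges through a vertex $v$ contains a path with $s$ edges whose ends avoid $v$.
\end{lemma}

\begin{proof}
Remove $v$ from each edge. Repeatedly delete all sets through a $(k-2)$-set of degree less than $k$. Some sets remain. We can then greedily find $2k-2$ distinct vertices, any $k-1$ consecutive ones of which form a remaining set. Insert $v$ in position $k$, and take the edges starting at positions $1,1+a,\dots,1+(s-1)a$.
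\end{proof}

We use the local lemma for permutations in the following form.

\begin{lemma}[\cite{LuSz,HS}]\label{lem:LLL}
Take independent uniformly random bijections from disjoint sets of positions to disjoint sets of vertices. Consider events each of which prescribes the images of some positions. Suppose that, for each event, the events sharing a position or a vertex with it have total probability at most $1/4$. Then with positive probability none of them occurs.
\end{lemma}

The last two lemmas were combined in a similar way by Frankl and F\"uredi~\cite{FF}. The first is F\"uredi's intersection semilattice theorem, stated in terms of complements.

\begin{lemma}[\cite{Furedi}]\label{lem:furedi}
Every non-empty $k$-graph $F_0$ has a $k$-partite subgraph $F$, with parts indexed by $[k]$ and $e(F)=\Omega(e(F_0))$, for which there is a union-closed family $\calU$ of non-empty subsets of $[k]$ with the following properties.
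\begin{enumerate}
\item The set of parts in which two distinct edges of $F$ differ belongs to $\calU$.
\item For $e\in F$, $X\in\calU$ and any set $W$ of at most $2k$ vertices, some edge of $F$ agrees with $e$ outside $X$ and avoids $W$ in the parts indexed by $X$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Frankl and Katona~\cite{FK}]\label{lem:FK}
Given more than $t$ subsets of a $t$-set, not necessarily distinct, there are $j\ge1$ of them whose intersection has exactly $j-1$ elements.
\end{lemma}

\begin{proof}
Suppose that $E_1,\dots,E_p$ have no such subfamily, so that all are non-empty. We show $p\le t$ by induction on $t$. Let $v\in E_i$ lie in $d(v)$ of the sets. The sets $(E_h\cap E_i)\setminus\{v\}$ with $h\ne i$ and $v\in E_h$ have no such subfamily either, so $d(v)-1\le|E_i|-1$. Hence $p=\sum_i\sum_{v\in E_i}1/|E_i|\le\sum_i\sum_{v\in E_i}1/d(v)\le t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nonext}}\label{sec:nonext}

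We begin with a tail inequality of the kind studied by Samuels~\cite{Samuels}. It has unequal coefficients and a stability term.

\begin{lemma}\label{lem:tail}
Let $X\in[0,1]$ be a random variable with mean $\mu\le1/(3m)$, and put $\Delta=\EE\min\{X,1-X\}$. Let $x_1\ge\dots\ge x_m$ be $m$ independent copies of $X$ arranged in decreasing order, with $x_2=0$ if $m=1$. The event $E=\{x_1+x_2+\frac32\sum_{i\ge3}x_i\ge1\}$ satisfies
\[
\PP(E)\le1-(1-\mu)^m-\Delta/72 .
\]
\end{lemma}

\begin{proof}
For $m=1$ we have $\PP(X=1)\le\mu-\Delta$. Let $M=m-1\ge1$ and $q=\PP(X\le\frac12)\ge1-2\mu$, and put
\[
p=\frac{M(1-q)}q,\qquad u=\frac Mq\,\EE[1-X;X>\tfrac12],\qquad v=\frac Mq\,\EE[X;X\le\tfrac12],\qquad y=u-v .
\]
Then $1-\mu=q(1+y/M)$ and $2u\le p$, so $u+v\le p-y=M\mu/q\le\frac13$.

Suppose that $x_1\le\frac12$ and $E$ holds. We claim that $\sum_{i\ne j}x_ix_j\ge\frac49$. After scaling down we may assume equality in $E$, so that $S=\sum x_i=(2+x_1+x_2)/3$. Since $\sum x_i^2\le x_1^2+x_2(S-x_1)$,
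\[
9\sum_{i\ne j}x_ix_j-4\ge4x_1(1-2x_1)-x_2(2+2x_2-8x_1)\ge4(x_1-x_2)(1-2x_1)\ge0 .
\]
If instead $x_1>\frac12\ge x_2$, then the indicator of $E^c$ is at least $2(1-x_1)-3\sum_{i\ge2}x_i$. Taking expectations over these two cases gives
\[
\PP(E^c)\ge q^m\Bigl(1+\frac mM\bigl((2u-3pv)_+-\tfrac94v^2\bigr)\Bigr).
\]
By Taylor's theorem, $(1-\mu)^m\le q^m\bigl(1+\frac mM(y+\kappa y^2/2)\bigr)$, where $\kappa=1$ for $y<0$ and $\kappa=e^{1/3}$ for $y\ge0$. Put
\[
\Psi=(2u-3pv)_+-\tfrac94v^2-y-\kappa y^2/2,
\]
and note that $2u-3pv\ge2y+v-3yv$. If $y\ge0$, then $v\le\frac16$ and $y\le\frac13$, so $\Psi\ge y/4+5v/8\ge(u+v)/4$. If $y<0$, then $2v-\frac13\le|y|\le v\le\frac13$, and the inequality $z_+\ge z/2$ gives
\[
\Psi\ge v\bigl(\tfrac12+|y|-\tfrac94v\bigr)\ge v\bigl(\tfrac16-\tfrac v4\bigr)\ge\frac{u+v}{24}.
\]
In both cases $\PP(E^c)-(1-\mu)^m\ge mq^{m-1}\Delta/24\ge\Delta/72$.
\end{proof}

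Choose $1/n\ll1/b\ll\gamma\ll\eta$. Let $G$ be a $k$-graph on a $b$-set $V$ with $\delta_d(G)\ge(\theta-2\gamma)\binom{b-d}m$. Give $V^m$ the uniform measure $\PP$ and the Hamming distance. For a $d$-set $D$, let $L(D)$ be the set of $m$-tuples that form an edge with $D$. Then $\PP(L(D))\ge\theta-3\gamma$.

\begin{claim}\label{clm:comp}
$G$ has a component $F(G)$ with the following properties. Call a tuple of $L(D)$ \emph{main} if its edge lies in $F(G)$, and let $\beta(D)$ be the measure of the other tuples of $L(D)$.
\begin{enumerate}
\item $\beta(D)\le1/(200T)$ for every $D$. In particular $F(G)$ is spanning.
\item If $|Z|\ge b/(2T)$, and $E\subseteq V^m$ contains the main tuples of $L(D)$ and all tuples with two entries in $Z$, then $\PP(E)\ge\theta-3\gamma+\beta(D)$.
\item If $G'-x$ and $G'-y$ are two such graphs, then $F(G'-x)\cup F(G'-y)$ is connected.
\end{enumerate}
\end{claim}

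\begin{proof}
If $d>\ell$, then edges through $d$-sets that differ in at most one vertex are adjacent. So $G$ is connected, and we take $F(G)=G$.

Let $d\le\ell$. Then $m\ge a\ge40\sqrt m\ln k$, so $k\ge1600$. Also $T\le2k$ and $\theta\ge1/T$. For $\Gamma\subseteq V^m$, let $\Gamma^t$ be its neighbourhood of radius $t$. Take $t=\lceil3\sqrt m\rceil$ and $g=(1-\operatorname{dist}(\cdot,\Gamma)/t)_+$. The Cauchy--Schwarz inequality and the Efron--Stein inequality~\cite[Theorem 3.1]{BLM} give
\[
(1-\PP(\Gamma^t))\PP(\Gamma)\le\operatorname{Var}g\le\sum_i\EE\bigl[(g-g^{(i)})_+^2\bigr]\le\frac m{t^2}\PP(\Gamma^t),
\]
where $g^{(i)}$ is $g$ with coordinate $i$ resampled. Hence $\PP(\Gamma^t)\ge\min\{\frac23,3\PP(\Gamma)\}$. Iterating $\lceil3\ln k\rceil$ times, we find a radius $R$ with $2R\le a-2$ and
\begin{equation}\label{eq:expand}
\PP(\Gamma^R)\ge\min\{\tfrac23,k^3\PP(\Gamma)\}\qquad\text{for all }\Gamma .
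\end{equation}
In particular, two sets of measure at least $k^{-3}$ are within distance $a-2$.

Tuples of $L(D)$ at distance at most $a$ give adjacent edges. So the components cannot be split into two groups that each account for measure at least $k^{-3}$ in $L(D)$. Hence one component accounts for all of $L(D)$ except measure less than $k^{-3}$. If $|D\cap D'|=d-1$, then tuples of $L(D)$ and $L(D')$ at distance at most $a-1$ give adjacent edges. So this component does not depend on $D$, which proves (i). For (iii), take $D$ avoiding $x$ and $y$, and apply~\eqref{eq:expand} in $V(G')^m$ to the two sets of main tuples.

For (ii), let $\Gamma$ be the set of non-main tuples of $L(D)$. Consider the tuples obtained from members of $\Gamma^{a-2}$ by replacing the first two entries with vertices of $Z$. They lie in $E\cap\Gamma^a$, so they are not main. By~\eqref{eq:expand}, their measure is at least $\frac23k^3\beta(D)/(2T)^2\ge2\beta(D)$. The main tuples have measure at least $\theta-3\gamma-\beta(D)$, and (ii) follows.
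\end{proof}

\begin{claim}\label{clm:frac}
Suppose that $F=F(G)$ has no perfect fractional tiling. Then there are a $d$-set $D$ and a set $Z$ such that $|Z|=(1/T+O(\gamma))b$, $e(G-Z)=O(\gamma)b^k$, and $L(D)$ differs in measure $O(\gamma)$ from the set $E_Z$ of tuples meeting $Z$.
\end{claim}

\begin{proof}
Take a long cycle whose number of edges is divisible by $s(s-1)$. Colour its heavy positions periodically with $rs$ colours, and its light positions periodically with $k-rs=(a-r)(s-1)$ other colours. Every edge receives all colours. Thus the cycle maps onto any edge so that any chosen $rs$ vertices each receive a proportion $1/T$ of it, and the others each receive $1/(T-a)$. By Farkas' lemma there is $w\colon V\to\mathbb R$ with mean less than $1$ such that, on every edge of $F$, each of these weighted averages of $w$ is at least $1$.

Let $D$ consist of $d$ vertices of least weight. Put $w_0=\max_Dw$, $u=w-w_0$, $\lambda=1-w_0$ and $\Lambda=-\min u\ge0$. The mean $\nu$ of $u_+$ is less than $\lambda+d\Lambda/b$. A vertex of least weight lies in $\Omega(b^{k-1})$ edges $e$ of $F$, and each of them satisfies $\lambda\le-\Lambda/T+\sum_{v\in e}u_+(v)$. Averaging over these edges gives, for some $C=C(k)\ge2$,
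\[
\lambda+\Lambda/T\le C\nu<C\lambda+Cd\Lambda/b .
\]
Hence $\lambda>0$, $\Lambda=O(\lambda)$ and $\nu\le(1+\gamma)\lambda$.

Let $X=\min\{1,u_+/(T\lambda)\}$, evaluated at a random vertex. Admissibility gives $T>3m$, so $\mu=\EE X\le(1+\gamma)/T\le1/(3m)$. Every main tuple of $L(D)$ lies in the event $E$ of Lemma~\ref{lem:tail}. Indeed $u\le0$ on $D$ and $rs\ge2$, and if $m\ge2$ then $s\ge3$, so that $T/(T-a)\le\frac32$. Therefore $\PP(E)\ge\theta-3\gamma-\beta(D)$. The function $1-(1-\mu)^m$ has derivative at least $\frac23$ on $[0,1/T]$, so Lemma~\ref{lem:tail} yields
\[
|\mu-1/T|+\Delta\le72\beta(D)+O(\gamma)\le1/(2T).
\]
As $|\PP(X>\frac12)-\mu|\le\Delta$, we can apply Claim~\ref{clm:comp}(ii) to the set $\{X>\frac12\}$. This gives $\PP(E)\ge\theta-3\gamma$, and now Lemma~\ref{lem:tail} yields $|\mu-1/T|+\Delta=O(\gamma)$.

Put $Z=\{X\ge1/T\}=\{w\ge1\}$. Then $|Z|=(1/T+O(\gamma))b$, so $\PP(E_Z)=\theta+O(\gamma)$. Every edge of $F$ meets $Z$. Claim~\ref{clm:comp}(ii), applied to $E_Z$, shows that $\beta(D')=O(\gamma)$ for every $d$-set $D'$ disjoint from $Z$, including $D$. The last two assertions follow.
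\end{proof}

Let $\mathcal P$ consist of the graphs $G$ as above for which $F(G)$ has a perfect fractional tiling. Fix $2k$ vertices of $H$, and let $G$ be induced by a random $b$-set containing them. By the bounded differences inequality and a union bound, with probability at least $1-b^{-2}$ all the following quantities in $G$ are within $\gamma$ of their values in $H$:
\begin{itemize}
\item the relative degrees of the $d$-subsets and $(d+1)$-subsets of $V(G)$;
\item for each $d$-set $D\subseteq V(G)$, the proportion of vertices in $A_D$, and the proportion of $k$-sets that are edges avoiding $A_D$. Here $A_D$ is defined in $H$.
\end{itemize}

Suppose that such a $G$ is not in $\mathcal P$, and take $D$ and $Z$ from Claim~\ref{clm:frac}. Given the first entry $v$ of a tuple, $E_Z$ has probability $1$ if $v\in Z$, and at most $1/3$ otherwise. By Markov's inequality, $A_D\cap V(G)$ and $Z$ differ in $O(\gamma)b$ vertices. Hence $H$ is $O(\gamma)$-extremal, a contradiction. So Lemma~\ref{lem:LS} applies, and $H$ is Hamiltonian. \qed

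\section{Proof of Theorem~\ref{thm:main}}\label{sec:ext}

Let $d$ be admissible; we allow $d<\ell$ up to and including Claim~\ref{clm:greedy}. Choose rational constants
\[
1/n\ll\gamma\ll\eta\ll\zeta\ll\eps_0\ll\eps_1\ll\dots\ll\eps_\ell\ll1/k ,
\]
and put $\rho=2^{-k}/k$. Let $\delta_d(H)\ge\sigma(\lceil n/T\rceil-c)$ with $0\le c\le\gamma n$. If $H$ is not $\eta$-extremal, then it is Hamiltonian by Theorem~\ref{thm:nonext}. So suppose that it is $\eta$-extremal, witnessed by $A_D$.

Let $A$ be the set of vertices that form an edge with at least $\eps_0n^{k-1}$ of the $(k-1)$-sets outside $A_D$. Put $B=V(H)\setminus A$, $G=H[B]$ and $Q=N-s|A|$. Let $M$ be the family of non-edges with exactly one vertex in $A$. Every $d$-set $D'\subseteq B$ satisfies
\begin{equation}\label{eq:excess}
\deg_G(D')-\deg_M(D')\ge x:=\delta_d(H)-\sigma(|A|).
\end{equation}
Summing the same inequality for $A_D$ in place of $A$ shows that only $O(\eta)n^k$ non-edges have exactly one vertex in $A_D$. Hence $|A\triangle A_D|=O(\eta/\eps_0)n$, and so
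\[
|Q|\le\zeta^2n,\qquad e(G)+|M|\le\zeta^2n^k,\qquad x\ge-\zeta^2n^m,\qquad \deg_G(v)\le2\eps_0n^{k-1}\quad(v\in B).
\]
Summing~\eqref{eq:excess} over the $d$-sets containing $S$ gives
\begin{equation}\label{eq:missing}
\deg_M(S)\le k\deg_G(S)+O(\zeta^2)n^{k-|S|}\qquad\text{for }S\subseteq B,\ |S|\le d .
\end{equation}

Call $S\subseteq B$ \emph{bad} if $1\le|S|\le\ell$ and $\deg_G(S)+\deg_M(S)>\eps_{|S|}n^{k-|S|}$. There are at most $\zeta n^j$ bad $j$-sets, and by~\eqref{eq:missing} no singleton is bad. A subset of $B$ is \emph{clean} if it contains no bad set. A \emph{piece} is a path in $H$ with two clean ends.

\begin{claim}\label{clm:complete}
If $H$ has a possibly empty family of vertex-disjoint pieces with at most $\zeta n$ edges and total surplus at least $Q$, then $H$ is Hamiltonian.
\end{claim}

\begin{proof}
At most $\zeta n$ vertices $v\in A$ have $\deg_M(v)>\eps_0n^{k-1}$. We greedily cover those not yet covered by new pieces. At each step, $v$ forms an edge with at least $\eps_0n^{k-1}/2$ clean unused $(k-1)$-sets. So Lemma~\ref{lem:centre} gives a piece through $v$ with surplus $0$.

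The pieces now have $t=O(\zeta)n$ edges. Let $A'$ be the set of uncovered vertices of $A$. Then $0\le t+s|A'|-N=O(\zeta)n$, so there is a layout of the pieces with $|A'|$ hubs. Map the hubs to $A'$, and the other empty positions to the uncovered vertices of $B$, by independent random bijections. For each edge of the layout outside the pieces, consider all the assignments of its empty positions that make it a member of $M$. It suffices to avoid these events.

The filled part of such an edge is clean, so its events have total probability $O(\eps_\ell)$. The same bound follows for the events involving a given position. Now fix an uncovered vertex $v$, so that $\deg_M(v)=O(\eps_0)n^{k-1}$. The events involving $v$ have total probability $O(\eps_0/n)$ for each edge with no filled position. They have total probability $O(1/n)$ for each of the $O(\zeta)n$ other edges. So Lemma~\ref{lem:LLL} applies.
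\end{proof}

A minimal bad set $S$ is \emph{live} if $\deg_G(S)\ge\rho\deg_M(S)$, and \emph{dead} otherwise. An edge of $G$ is \emph{useful} if it contains no dead set. If $d\ge\ell$, then by~\eqref{eq:missing} there are no dead sets. In general, at most $2^k\rho|M|=|M|/k$ edges contain a dead set. Summing~\eqref{eq:excess} over all $D'$ gives $e(G)-\frac mk|M|\ge x\binom{|B|}d/\binom kd$. Hence
\begin{equation}\label{eq:useful}
\text{there are at least }\ x\binom{|B|}d\Big/\binom kd\ \text{ useful edges.}
\end{equation}

A useful edge is \emph{tame} if it contains at most one minimal bad set. Its \emph{core} is that set, or the whole edge if there is none. A tame edge is a piece of surplus $1$: order it with two vertices of its core first and last.

\begin{claim}\label{clm:tame}
Every live set $S$ is the core of at least $\frac\rho4\eps_{|S|}n^{k-|S|}$ tame edges. Consequently, if a set of at most $\zeta n$ vertices meets every tame edge, then it meets every live set and every useful edge.
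\end{claim}

\begin{proof}
We have $\deg_G(S)\ge\frac\rho2\eps_{|S|}n^{k-|S|}$. An edge through $S$ that is not tame contains a bad $j$-set whose intersection with $S$ is a proper subset $S'$ of $S$. Let $i=|S'|$; then $i<j$ since $S'$ is not bad. If $i\ge1$, then $S'$ lies in $O(\eps_i/\eps_j)n^{j-i}$ bad $j$-sets. These account for $O(\eps_i/\eps_{i+1})n^{k-|S|}$ edges, and $\eps_i/\eps_{i+1}\ll\eps_{i+1}\le\eps_{|S|}$. The case $i=0$ accounts for $O(\zeta)n^{k-|S|}$ edges. This proves the first assertion. A set of at most $\zeta n$ vertices disjoint from $S$ meets at most $\zeta n^{k-|S|}$ edges through $S$. Since a useful edge is tame or contains a live set, the second assertion follows.
\end{proof}

Choose disjoint tame edges greedily. If $Q\le0$, or if we find $Q$ of them, then $H$ is Hamiltonian by Claim~\ref{clm:complete}. Otherwise let $U$ be the union of the maximal family found, and put $I=B\setminus U$.

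\begin{claim}\label{clm:greedy}
In the latter case $|U|\le k(Q-1)$, and $U$ meets every live set and every useful edge. Moreover $q=\lceil n/T\rceil-|A|$ satisfies $1\le q<2c$ and $Q\le sq$.
\end{claim}

\begin{proof}
The first sentence follows from Claim~\ref{clm:tame}, and $1\le Q\le sq$ is immediate. If $q\ge2c$, then $x\ge\sigma(|A|+q-c)-\sigma(|A|)=\Omega(qn^{m-1})$. By~\eqref{eq:useful} there are then $\Omega(qn^{k-1})$ useful edges. But at most $2ksq\eps_0n^{k-1}$ edges of $G$ meet $U$, a contradiction.
\end{proof}

Now let $d\ge\ell$. Then $U$ meets every edge of $G$ and every bad set, so $I$ is independent and clean. If $H$ is not Hamiltonian, Claims~\ref{clm:complete} and~\ref{clm:greedy} show that $A\cup U\cup I$ is a barrier of order less than $2sc$.

For the converse, let $A\cup U\cup I$ be any barrier of order $Q<2sc$ in a $k$-graph $H$, and suppose that $H$ has a Hamilton cycle. A \emph{junction} is the intersection of two consecutive edges. A vertex lies in at most $s-1$ junctions, and $(s-1)(|A|+|U|)<N$, so some junctions lie in $I$. Cut the cyclic sequence of edges at all of these, obtaining \emph{segments}. Each vertex of $A\cup U$ lies in exactly one segment, so the surpluses of the segments add up to $Q$.

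Consider a segment of positive surplus with $t$ edges, $j$ vertices of $A$ and $u$ vertices of $U$. Its inner junctions all meet $A\cup U$, so
\[
sj\le t-1\le(s-1)(j+u).
\]
Thus $j\le(s-1)u$ and $t\le1+s(s-1)u$. Also $u\ge1$, since otherwise the segment would lie in $I$. So the segments of positive surplus have at most $s^2|U|$ edges in total, and total surplus at least $Q$. Merge consecutive ones into paths. Every other segment contains a vertex of $A$, and hence at least $s-1$ edges. The paths are therefore vertex-disjoint, and their ends lie in $I$. This contradicts the definition of a barrier. \qed

\section{Proof of Theorem~\ref{thm:cover}}

Let $H$ be non-Hamiltonian, and use the notation of Claim~\ref{clm:greedy} with $d=k-1$. If $|A|\ge\delta$, then
\[
\tau(H)\le|A|+|U|\le|A|+k(N-s|A|-1)\le\delta+k(N-s\delta-1).
\]

Suppose that $j=\delta-|A|\ge1$. By~\eqref{eq:useful}, $j=O(\zeta^2)n$. Every $(k-1)$-subset of $I$ forms an edge with at least $j$ vertices of $U$. We greedily choose $ksj$ disjoint pieces in $G$, each with $s$ edges and so with $2k-r$ vertices. At each step the set $W$ of used vertices has size $O(j)$. The number of edges with one vertex in $U\setminus W$ and the rest in $I\setminus W$ is at least
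\[
j\binom{|I\setminus W|}{k-1}-2\eps_0n^{k-1}|W|=\Omega(n^{k-1}).
\]
As $|U|\le\zeta n$, Lemma~\ref{lem:centre} applies at some vertex of $U\setminus W$ and gives the next piece.

Add disjoint tame edges to these pieces for as long as possible. By Claim~\ref{clm:complete}, the total number of edges stays below $Q=N-s\delta+sj$. By Claim~\ref{clm:tame}, the vertices used meet every edge of $G$. Hence
\begin{align*}
\tau(H)&\le\delta-j+ksj(2k-r)+k(Q-1-ks^2j)\\
&=\delta+k(N-s\delta-1)-j-ksj(ks-2k+r-1)\le\delta+k(N-s\delta-1).
\end{align*}

For sharpness we need an intersecting $k$-graph $F$ with $\tau(F)=k$ in which no two edges share exactly $\ell$ vertices. Start with a projective plane of order $p$, and repeat the following standard step. Given an intersecting $i$-graph with $\tau=i$, take a set $E$ of $i+1$ new vertices. The new edges are $E$ and all sets $e\cup\{v\}$, where $e$ is an old edge and $v\in E$. The new graph is intersecting. It has $\tau=i+1$, because a cover of size $i$ would meet $E$, miss a vertex of $E$, and so cover the old edges with at most $i-1$ vertices. By induction, two edges at uniformity $i$ share at most $i-p$ or at least $p+1$ vertices. At $i=k$ we obtain $F$.

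Take the star with $\delta$ centres, and add $N-s\delta-1$ disjoint copies of $F$ avoiding the centres. This graph has codegree $\delta$ and $\tau=\delta+k(N-s\delta-1)$. Vertex-disjoint paths avoiding the centres use at most one edge from each copy. So the graph is not Hamiltonian, by Lemma~\ref{lem:forest}. \qed

\section{Proof of Theorem~\ref{thm:alg}}

\emph{Part (i).} If $n$ is bounded or $c=c(H)>\gamma n$, we use dynamic programming over vertex subsets, in time $2^nn^{O(1)}=2^{O(c)}n^{O(1)}$. Otherwise we test $\eta$-extremality and carry out the construction of Section~\ref{sec:ext} in polynomial time. Either it shows that $H$ is Hamiltonian, or it returns $A$, $U$ and $I$ with $t:=ks^2|U|=O(c)$. In that case, by Claim~\ref{clm:complete} and Theorem~\ref{thm:main}, $H$ is Hamiltonian if and only if there are vertex-disjoint paths with ends in $I$, at most $t$ vertices and total surplus at least $Q$.

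We test this by colour coding~\cite{AYZ}. In time $2^{O(t)}n^{O(1)}$ one can list $t$-colourings of the vertices such that every set of at most $t$ vertices has distinct colours in one of them. Fix one such colouring. For each set of colours and each ordered $\ell$-tuple, compute the largest surplus of a path that starts in $I$, ends at that tuple, and uses exactly those colours, each once. This is done by adding one edge at a time. Then combine the paths that end in $I$ over disjoint sets of colours, in time $3^tn^{O(1)}$.

\medskip
\emph{Part (ii).} Given a $k$-graph $G$ and an integer $1\le Q\le e(G)$, take $h$ large but polynomial in the size of $G$, and put $n=a(sh+Q)$. Let $H$ be the star with $h$ centres, together with a copy of $G$ avoiding them. Then $c(H)\le Q$. By Lemma~\ref{lem:forest} and the existence of layouts, $H$ is Hamiltonian if and only if $G$ has vertex-disjoint paths with $Q$ edges in total.

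If $\ell<k/2$, start from a graph on $Q+1$ vertices. Replace each vertex by an $\ell$-set, and add $k-2\ell$ private vertices to each edge. The required paths exist exactly when the graph has a Hamilton path. If $\ell>k/2$, then $\ell\ge3$. Start from a $3$-graph on $3Q$ vertices, and add $k-3$ private vertices to each edge. The required paths exist exactly when the $3$-graph has a perfect matching. Under the Exponential Time Hypothesis neither problem can be solved in time $2^{o(Q)}$, by~\cite{IPZ} and the standard linear-size reductions from $3$-SAT.

\medskip
\emph{Part (iii).} It is NP-hard to decide whether two vertices $x,y$ of an edge-coloured graph are joined by a path with distinct colours~\cite{CFMY}. Replace each vertex by a subcubic tree whose edges have new distinct colours. Then replace each edge by two opposite arcs, and subdivide each arc into three. The middle arc keeps its colour, and the other two receive new colours. The resulting digraph has bounded degree, and arcs of equal colour have no common node. In a yes-instance it has a directed $x$--$y$ path with distinct colours. In a no-instance it has no such path, even if directions are ignored. Add a node $x'$ and an uncoloured arc $x'x$.

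Let $n=T(h+1)$, with $h$ large but polynomial in the size of the instance. Let $A$ be a set of $h$ vertices that includes one vertex for each colour. Take disjoint ordered $\ell$-tuples $L_v$ outside $A$, one for each node $v$. For each arc $uv$, take a path with $s$ edges from $L_u$ to $L_v$. Its other vertices are private and outside $A$, except that for a coloured arc position $k$ holds the vertex of its colour. Call these edges \emph{gadget edges}. An $\ell$-subset of a gadget edge is \emph{closed} unless it is $L_{x'}$ or $L_y$. Let $H$ consist of the gadget edges and all $k$-sets that meet $A$ and contain no closed set.

As $d\ge2$, a $d$-set lies in $O(1)$ closed sets. As $d<\ell$, each of these excludes $O(n^{m-1})$ edges through the $d$-set, and every other closed set excludes $O(n^{m-2})$. So $\delta_d(H)\ge\sigma(h)-O(n^{m-1})$, and $c(H)=O(1)$.

In a yes-instance we obtain a path from $L_{x'}$ to $L_y$ with surplus $s$. Put it in a layout, and fill the hubs with the rest of $A$. Place the unused gadget vertices far from the path and from each other. No new edge contains a closed set, so this is a Hamilton cycle.

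Conversely, a Hamilton cycle contains an edge avoiding $A$, which is a gadget edge. Consider the maximal run of gadget edges around it. The junctions at its two ends are not closed, so they are $L_{x'}$ and $L_y$. Consecutive edges of the run belong to the same arc or to arcs with a common node. The edges of the run through a colour vertex are consecutive, so they all belong to one arc. Hence the arcs used have distinct colours and connect $x'$ to $y$, and we have a yes-instance. \qed

\section{Proof of Theorem~\ref{thm:low}}

Put $h=\lceil n/T\rceil-1$ and $Q=N-sh\in\{1,\dots,s\}$. Then $Q=1$ exactly when $n\equiv a\pmod T$, and $Q=s$ exactly when $T\mid n$.

For the lower bounds we add edges to the star with $h$ centres, inside the set $B$ of the other vertices. In each case Lemma~\ref{lem:forest} shows that the result is not Hamiltonian. If $Q=s$, add all $k$-sets containing a fixed $(r+1)$-set, as is done for $\ell<k/2$ in~\cite{HZv,BMSSS}. Since $s$ consecutive edges share only $r$ vertices, vertex-disjoint paths in $B$ have at most $s-1$ edges in total. The minimum $d$-degree rises by $\Omega(n^{m-r-1})$.

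If $Q\ge2$ and $d\le\ell-2$, take a $(k-1)$-graph on slightly more than $|B|$ vertices in which every $(\ell-1)$-set lies in exactly one edge. By Keevash's theorem~\cite{Keevash}, one exists on $|B|+O(1)$ vertices. Delete vertices until $|B|-1$ remain, and add one new vertex to every remaining edge. Any two of the resulting edges intersect, and they share fewer than $\ell$ vertices. So vertex-disjoint paths in $B$ have at most one edge in total. The minimum $d$-degree rises by $\Omega(n^{\ell-1-d})=\Omega(n^{m-a-1})$.

For the upper bounds, let $H$ be non-Hamiltonian with $\delta_d(H)=\sigma(h)+x$ and $x\ge1$. Claim~\ref{clm:greedy} with $c=1$ gives $|A|=h$, so $Q$ and $x$ agree with Section~\ref{sec:ext}. By~\eqref{eq:useful} there are $\Omega(xn^d)$ useful edges, and all of them meet $U$. If $Q=1$ then $U=\varnothing$, a contradiction.

Otherwise put $(t,g)=(s,r)$ if $Q=s$, and $(t,g)=(s-1,a)$ if $Q<s$. Suppose that $x\ge Cn^{m-g-1}$ for a large constant $C$. We will find a piece in $G$ with $t\ge Q$ edges, contradicting Claim~\ref{clm:complete}.

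By Claim~\ref{clm:tame} there are $\Omega(\eps_1xn^d)$ tame edges. Their cores all meet $U$, and $|U|\le ks$. So some vertex $z$ lies in the cores of $\Omega(\eps_1xn^d)$ of them. Apply Lemma~\ref{lem:furedi} to these edges, obtaining $F$ and $\calU$ with $e(F)>n^{k-g-1}$. We may assume that $z$ lies in part $1$, so that $1$ lies in no member of $\calU$.

Call $J\subseteq[k]$ \emph{free} if it contains no member of $\calU$. An edge of $F$ is determined by its vertices outside the parts of a free set, so every free set has size at most $g$.

We choose disjoint members $X_1,\dots,X_{t-1}$ of $\calU$, each of size $a$. At each step, the set $R$ of unused indices contains $1$ and has size at least $k-(t-2)a\ge a+g$. Let $J$ be a maximal free subset of $R$. Then $1\in J$ and $|R\setminus J|\ge a$. For each of $a$ indices $i\in R\setminus J$, maximality gives $Y_i\in\calU$ with $i\in Y_i\subseteq(J\setminus\{1\})\cup\{i\}$. Add dummy elements to $J\setminus\{1\}$ to form a set $J'$ of size $a-1$. By Lemma~\ref{lem:FK}, some $j$ of the sets $J'\setminus Y_i$ have exactly $j-1$ common elements. The union of the corresponding sets $Y_i$ has size $j+(a-1)-(j-1)=a$, and we take it as the next member.

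Let $R$ now be the set of indices left at the end. List the vertices of an edge of $F$ in the order $X_1,\dots,X_{t-1},R$. Using Lemma~\ref{lem:furedi}(ii), replace the vertices in $X_1,\dots,X_{t-1}$ by new ones in turn, and append each new block to the list. This gives a path with $t$ edges of $F$.

If $t=s$, then $|R|=r$ and both ends avoid the vertices indexed by $R$. If $t=s-1$, then $|R|=a+r$. One end avoids the last $a$ of these vertices and the other avoids the first $a$, so we put $z$ in position $r+1$ among them. In both cases the ends avoid $z$. Every bad subset of an edge of $F$ contains $z$, so the ends are clean and the path is a piece. \qed

\begin{thebibliography}{99}
\small

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{BMSSS} J. de O. Bastos, G. O. Mota, M. Schacht, J. Schnitzer and F. Schulenburg, Loose Hamiltonian cycles forced by large $(k-2)$-degree -- sharp version, arXiv:1705.03707.

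\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CFMY} S. Chakraborty, E. Fischer, A. Matsliah and R. Yuster, Hardness and algorithms for rainbow connection, \emph{J. Comb. Optim.} 21 (2011), 330--347.

\bibitem{CM} A. Czygrinow and T. Molla, Tight codegree condition for the existence of loose Hamilton cycles in 3-graphs, \emph{SIAM J. Discrete Math.} 28 (2014), 67--76.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FF} P. Frankl and Z. F\"uredi, Forbidding just one intersection, \emph{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem{FK} P. Frankl and G. O. H. Katona, If the intersection of any $r$ sets has a size $\ne r-1$, \emph{Studia Sci. Math. Hungar.} 14 (1979), 47--49.

\bibitem{Furedi} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983), 129--132.

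\bibitem{GHSW} L. Gan, J. Han, L. Sun and G. Wang, Large $Y_{k,b}$-tilings and Hamilton $\ell$-cycles in $k$-uniform hypergraphs, arXiv:2109.00722.

\bibitem{GHX} Gan, Han and Xu, work on the exact codegree threshold for Hamilton $\ell$-cycles, as quoted in~\cite[Sections 1 and 2]{LY}.

\bibitem{GM} F. Garbe and R. Mycroft, Hamilton cycles in hypergraphs below the Dirac threshold, \emph{J. Combin. Theory Ser. B} 133 (2018), 153--210.

\bibitem{HK} J. Han and P. Keevash, Finding perfect matchings in dense hypergraphs, \emph{Proceedings of SODA 2020}.

\bibitem{HSW} J. Han, L. Sun and G. Wang, Minimum degree conditions for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, arXiv:2503.05275.

\bibitem{HZ} J. Han and Y. Zhao, Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 132 (2015), 194--223.

\bibitem{HZv} J. Han and Y. Zhao, Minimum vertex degree threshold for loose Hamilton cycles in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 114 (2015), 70--96.

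\bibitem{HZf} J. Han and Y. Zhao, Forbidding Hamilton cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 143 (2016), 107--115.

\bibitem{HS} D. G. Harris and A. Srinivasan, A constructive algorithm for the LLL on permutations, arXiv:1612.02663.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{JKN} B. M. P. Jansen, L. Kozma and J. Nederlof, Hamiltonicity below Dirac's condition, \emph{Proceedings of WG 2019}.

\bibitem{Keevash} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 117 (2010), 910--927.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, Loose Hamiltonicity, arXiv:2512.08837.

\bibitem{LY} H. Lu and F. Yuan, On the codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs, arXiv:2607.09245.

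\bibitem{LuSz} L. Lu and L. Sz\'ekely, Using Lov\'asz Local Lemma in the space of random injections, \emph{Electron. J. Combin.} 14 (2007), R63.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in \emph{Studies in Pure Mathematics}, Academic Press, 1971, 157--183.

\bibitem{Samuels} S. M. Samuels, On a Chebyshev-type inequality for sums of independent random variables, \emph{Ann. Math. Statist.} 37 (1966), 248--259.

\end{thebibliography}

\end{document}
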